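# Online Stochastic Matching with Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online stochastic matching, requests drawn from a known distribution must be assigned on arrival to offline vertices. With unit capacities, the optimal competitive ratio is $1-e^{1-e}\approx0.8206$. With capacity $b$, rounding the fluid linear program gives $1-e^{-b}b^b/b!\approx1-0.399/\sqrt b$. We beat both guarantees for every $b\ge2$. For vertex weights, we give a policy with an explicit ratio $\alpha_b\ge1-1/\sqrt{12b}$. In particular $\alpha_2\approx0.8565$, while no policy exceeds approximately $0.878$ at capacity two. For arbitrary edge weights, without free disposal, a second policy has ratio at least $1-0.19/\sqrt b$ for all large $b$, which is less than half the classical loss. We also show that a loss of order $1/\sqrt b$ is unavoidable. Both policies solve a fluid problem with random capacities that are tied to past consumption. We do not determine the exact optimal ratio for $b\ge2$.

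## 1 Introduction

Many platforms allocate limited resources to requests that arrive over time. An advertising exchange assigns impressions to contracts, and a booking system assigns customers to sessions. Historical data describe which requests to expect, but each decision must be made before later requests are seen. Performance is measured against the best assignment in hindsight.

Most resources can serve several requests, and this should help. A policy can notice that a resource is filling quickly and steer flexible requests elsewhere. The two standard guarantees do not measure this benefit. The first splits each resource into unit copies, and so inherits the unit-capacity ratio. The second routes requests with fixed probabilities taken from the fluid linear program. It loses a fraction $e^{-b}b^b/b!$, and no policy loses less relative to that program. However, the offline optimum also suffers from random demand, so the program overstates it.

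We therefore ask:

> *Does every capacity $b\ge2$ allow a better competitive ratio than capacity one?*
> *How much of the classical loss $1/\sqrt{2\pi b}$ is caused by deciding online?*

**Contributions.** Let $\rho^V_b$ and $\rho^E_b\le\rho^V_b$ be the optimal ratios at capacity $b$ with vertex weights and edge weights, respectively.

1. **Vertex weights, for every capacity.** We prove $\rho^V_b\ge\alpha_b$ for a constant given by an explicit recursion (Theorem 4.1). For every $b\ge2$, it exceeds both standard guarantees (Proposition 4.2). This answers the first question.

2. **Edge weights, for large capacities.** We prove $\rho^E_b\ge1-(\kappa+o(1))/\sqrt b$ with $\kappa\approx0.1890$, uniformly over graphs, rates and weights (Theorem 5.1). More than half of the classical loss is therefore avoidable.

3. **Upper bounds.** We show that $1-\rho^V_b$ and $1-\rho^E_b$ are both of order $1/\sqrt b$, and we locate $\rho^V_2$ within about $0.022$ (Section 6). The leading constant in the second question remains open.

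**Table 1. Bounds on the optimal ratio.** New results are in bold.

| Setting | Previous guarantee | Lower bound | Upper bound | Reference |
|---|---|---|---|---|
| Vertex weights, $b=2$ | $0.8206$ | $\mathbf{0.8565}$ | $\mathbf{0.878}$ | 4.1, 4.2, 6.2 |
| Vertex weights, $b\ge3$ | $\max\{0.8206,\ 1-e^{-b}b^b/b!\}$ | $\mathbf{1-1/\sqrt{12b}}$ | | 4.1, 4.2 |
| Edge weights, large $b$ | $1-0.399/\sqrt b$ | $\mathbf{1-0.19/\sqrt b}$ | $\mathbf{1-\Omega(1/\sqrt b)}$ | 5.1, 6.1 |

## 2 Related Work

Feldman et al. [2009] introduced online stochastic matching. Manshadi et al. [2012], Jaillet and Lu [2014], Huang and Shu [2021] and Huang et al. [2022] raised the guarantee for arbitrary arrival rates to $0.716$. Chierichetti et al. [2025] proved the upper bound $1-e^{1-e}$. The work closest to ours is that of Duetting et al. [2026], who attain this bound through a duality between Poisson arrivals and exponential capacities. Xu [2026] proves a corresponding identity for random assignment with Dirichlet masses. We use this duality to represent the offline optimum. Neither the duality nor the case $b=1$ of Theorem 4.1 is new.

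For larger capacities, the factor $1-e^{-b}b^b/b!$ is the correlation gap of the uniform matroid [Yan, 2011]. Guarantees tending to one are given by Devanur et al. [2012], Alaei et al. [2012] and Brubach et al. [2020], all relative to a fluid program. Jiang et al. [2023] study the true offline benchmark for a single resource. Constant-regret results, such as that of Vera and Banerjee [2021], fix the network and let the horizon grow. Our bounds hold uniformly over networks.

Our first policy follows a conditional expectation of an offline solution. This idea appears in the unbiased estimators of Tang et al. [2022] and the posterior matching of Kesselheim et al. [2026]. Here the quantity being predicted is a vector of fictitious capacities. Our second policy wastes some capacity on purpose to control the distribution of its state, in the spirit of the attenuation used by Brubach et al. [2020].

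## 3 Model

We define the problem in Section 3.1, and collect the properties of the offline optimum in Section 3.2.

**Notations.** We write $x^+=\max(x,0)$. The variable $\Gamma_r$ is a sum of $r$ independent exponentials of mean one, with $\Gamma_0=0$. The standard normal density and distribution function are $\varphi$ and $\Phi$.

### 3.1 Online Stochastic Matching

There is a finite set $V$ of offline vertices with integer capacities $b_v\ge1$, and a finite set $J$ of types. Requests of type $j$ arrive during $[0,1]$ as independent Poisson processes of rates $p_j>0$. Each request is irrevocably assigned to a vertex with remaining capacity, or discarded. Assigning type $j$ to $v$ earns $w_{jv}\ge0$. Pairs with $w_{jv}>0$ are *edges*. An instance is *vertex-weighted* if all edges at $v$ have the same weight $w_v$.

The policy knows the instance. Let $\mathrm{ALG}$ be its reward, and let $\mathrm{OPT}$ be the maximum weight of a feasible assignment of the realized requests. We define $\rho^E_b$ as the infimum, over instances with all capacities equal to $b$, of the best achievable ratio $\mathbb E[\mathrm{ALG}]/\mathbb E[\mathrm{OPT}]$. Restricting to vertex-weighted instances defines $\rho^V_b$. We impose no restriction on running time.

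Our guarantees also hold for $n$ i.i.d. requests, up to an error that vanishes uniformly as $n\to\infty$ (Appendix A.3).

### 3.2 The Offline Optimum and Random Capacities

For $\xi\in[0,\infty]^V$, consider nonnegative flows $f$ on the edges, and set
$$
\mathcal F(\xi)=\max\Big\{\sum_{j,v}w_{jv}f_{jv}\ :\ \sum_vf_{jv}\le p_j\ \ \forall j,\quad \sum_jf_{jv}\le\xi_v\ \ \forall v\Big\}.
$$
The usual fluid program takes $\xi_v=b_v$. Randomizing the capacities makes it exact.

**Proposition 3.1** (Duetting et al., 2026; Xu, 2026). *If the $\xi_v\sim\Gamma_{b_v}$ are independent, then $\mathbb E[\mathrm{OPT}]=\mathbb E[\mathcal F(\xi)]$.*

Appendix A.1 states Xu's identity and derives this form from it.

Let $f(\xi)$ be the lexicographically largest optimal flow, for a fixed order of the edges. Define the intake and the reward of $v$ by
$$
\zeta_v(\xi)=\sum_jf_{jv}(\xi),\qquad R_v(\xi)=\sum_jw_{jv}f_{jv}(\xi).
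$$
We need the following standard comparative statics of network flows [Granot and Veinott, 1985]. A proof is included in Appendix A.2.

**Lemma 3.2.** *The map $f$ is Lipschitz. For each $v$, the reward $R_v$ is nondecreasing in $\xi_v$, and $\zeta_v(\xi)=\min(\xi_v,z_v)$, where $z_v\ge0$ depends only on $(\xi_u)_{u\ne v}$.*

## 4 Competitive Ratio with Vertex Weights

Our constant comes from a *reference process* on states $(\ell,r)\in[0,\infty)\times\{0,1,2,\dots\}$. While $r\ge1$, the load $\ell$ grows at speed $x=\ell+r$, and $r$ decreases by one at rate $x$. The process freezes when $r=0$.

Let $W(T,\ell,r)$ be its expected number of jumps in time $T$. Then $W(T,\ell,0)=0$, and conditioning on the first jump gives
$$
W(T,\ell,r)=\int_0^T xe^{s}e^{-x(e^s-1)}\big[1+W(T-s,\,xe^s-r,\,r-1)\big]\,ds. \tag{1}
$$
Define $\alpha_b=W(1,0,b)/b$.

**Theorem 4.1.** *Every vertex-weighted instance has a policy with*
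$$
\mathbb E[\mathrm{ALG}]\ge\big(\min_v\alpha_{b_v}\big)\,\mathbb E[\mathrm{OPT}].
$$
*In particular, $\rho^V_b\ge\alpha_b$.*

**Proposition 4.2.** *We have $\alpha_1=1-e^{1-e}$,*
$$
\alpha_2=1-e^{2-2e}-e^{1-2e}\int_1^ee^{e/y}\,dy\approx0.8565,
$$
*and $\alpha_b\ge1-1/\sqrt{12b}$ for every $b$. Consequently $\alpha_b>\max\{\alpha_1,\,1-e^{-b}b^b/b!\}$ for every $b\ge2$.*

*Proof sketch (full proof in Appendix B.1).* The unused capacity is the negative part of a centered stochastic integral. A fluctuation at time $t$ enters this integral with weight $t$, because the process has time left to correct it. The variance is therefore at most $b/3$, compared with $b$ under fixed routing. ∎

### 4.1 The Policy

For each vertex, the policy stores its remaining capacity $r_v$ and a load $\ell_v$. Initially $r_v=b_v$ and $\ell_v=0$. A *sample* is a vector $\hat\xi$ with independent coordinates $\hat\xi_v\sim\ell_v+\Gamma_{r_v}$. Let $Y_v=\mathbb E[\zeta_v(\hat\xi)]$, viewed as a function of the current state.

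- When type $j$ arrives, draw a fresh sample and propose the request to $v$ with probability $f_{jv}(\hat\xi)/p_j$. With the remaining probability, discard it.
- If $v$ receives the proposal and $r_v\ge1$, accept it and decrease $r_v$ by one.
- While $r_v\ge1$, increase $\ell_v$ at speed $Y_v$.

An unfilled vertex thus receives requests at rate $Y_v$, and its load is the integral of this rate. By Lemma 3.2, $Y_v$ is bounded and Lipschitz in the loads, so the dynamics are well defined.

We realize the state process by a random time change [Ethier and Kurtz, 1986, Chapter 6]. Take independent unit-rate Poisson processes $\Pi_v$, and let $r_v(t)=b_v-\Pi_v(\ell_v(t))$. Let $\xi_v$ be the $b_v$-th point of $\Pi_v$. Then the $\xi_v\sim\Gamma_{b_v}$ are independent.

The history $\mathcal H_t$ of the state reveals each $\Pi_v$ exactly on $[0,\ell_v(t)]$. The unread parts are independent Poisson processes. Hence the conditional law of $\xi$ given $\mathcal H_t$ is the law of a sample, and
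$$
Y_v(t)=\mathbb E[\zeta_v(\xi)\mid\mathcal H_t] \tag{2}
$$
is a bounded martingale.

### 4.2 Analysis of a Single Vertex

If $\zeta_v(\xi)$ always equaled $\xi_v$, then $v$ would follow the reference process. Two lemmas let us handle vertices that the optimal flow does not saturate.

For $r\ge1$, let $A(T,\ell,r)=W(T,\ell,r)/(\ell+r)$, and set $A(T,\ell,0)=0$. Write $\Delta A=A(T,\ell,r-1)-A(T,\ell,r)$.

**Lemma 4.3.** *For $r\ge1$ and $x=\ell+r$,*
$$
\partial_TA=1+x\,\partial_\ell A+(x-1)\Delta A,\qquad \partial_TA\le1,\qquad \partial_\ell A\le0.
$$

*Proof sketch (full proof in Appendix B.2).* The identity is the backward equation. The inequalities follow by writing $A$ as an expected lifetime, truncated at $T$, under a size-biased law. ∎

**Lemma 4.4.** *For $r\ge1$, $x=\ell+r$ and $z\ge0$,*
$$
x\,\mathbb E(\ell+\Gamma_{r-1}-z)^+\le(x-1)\,\mathbb E(\ell+\Gamma_r-z)^+.
$$

*Proof.* If $x=1$, both sides vanish. Otherwise, we must show that the nondecreasing function $y\mapsto(1-z/y)^+$ has at least as large a mean under the size-biased law of $\ell+\Gamma_r$ as under that of $\ell+\Gamma_{r-1}$. For $r\ge2$, the ratio of their densities is proportional to $y-\ell$. This is increasing, so the first law stochastically dominates the second. For $r=1$, the second law is the point mass at $\ell$, and domination is immediate. ∎

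*Proof of Theorem 4.1.* Fix $v$ and omit its index. Let $\tau$ be the minimum of $1$ and the time at which $v$ fills. Let $Y^-$ be the function $Y$ evaluated at the current state with $r$ replaced by $r-1$.

Put $a_t=A(1-t,\ell(t),r(t))$, so that $a_0=\alpha_b$ and $a_1=0$. Both $a$ and $Y$ have bounded variation, and
$$
d(aY)=a_{t-}\,dY_t+Y_t\,da_t.
$$
By (2), the integral of the first term has mean zero. Before $\tau$, the process $a$ has drift $-\partial_TA+Y\partial_\ell A$. It jumps by $\Delta A$ at rate $Y$, and at such a jump $Y$ becomes $Y^-$. After $\tau$ it is zero. Therefore
$$
-\alpha_bY(0)=\mathbb E\int_0^\tau Y\big(-\partial_TA+Y\partial_\ell A+Y^-\Delta A\big)\,dt.
$$

The number $N$ of requests assigned to $v$ has mean $\mathbb E\int_0^\tau Y\,dt$. Add this equality and use the identity of Lemma 4.3. With $D=x-Y$ and $D^-=x-1-Y^-$, we obtain
$$
\mathbb E[N]-\alpha_bY(0)=-\,\mathbb E\int_0^\tau Y\big(D\,\partial_\ell A+D^-\Delta A\big)\,dt. \tag{3}
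$$

By Lemma 3.2,
$$
D=\mathbb E(\ell+\Gamma_r-z_v)^+,\qquad D^-=\mathbb E(\ell+\Gamma_{r-1}-z_v)^+.
$$
Here $z_v$ is a function of the other coordinates of the sample. It is independent of the Gamma variables and has the same law in both expressions. Lemma 4.4 gives $0\le D^-\le(x-1)D/x$.

If $\Delta A\le0$, the parenthesis in (3) is nonpositive because $\partial_\ell A\le0$. If $\Delta A>0$, it is at most
$$
\frac Dx\big(x\,\partial_\ell A+(x-1)\Delta A\big)=\frac Dx(\partial_TA-1)\le0.
$$
Thus $\mathbb E[N_v]\ge\alpha_{b_v}\mathbb E[\zeta_v(\xi)]$. Multiply by $w_v$ and sum over $v$. Since $\sum_vw_v\zeta_v=\mathcal F$, Proposition 3.1 completes the proof. ∎

## 5 Competitive Ratio with Edge Weights

The first policy predicts one vector $\xi$ throughout. We now use a different vector at each time, which gives the largest fictitious capacities to the emptiest vertices.

Let $q(u)$ satisfy $\mathbb P(\Gamma_b>q(u))=u$, and put $H(u)=\int_0^uq(s)\,ds$. Set $u_0\equiv0$ and $u_{b+1}\equiv1$, and consider
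$$
u_k'=-\big(H(u_k)-H(u_{k-1})\big),\qquad u_k(0)=1,\qquad 1\le k\le b. \tag{4}
$$
Define $\beta_b=\int_0^1u_b(t)\,dt$. Let $\sigma\in(0,1/2)$ solve $-\sigma-\frac12\ln(1-2\sigma)=1$, and let $\kappa=\sigma/\sqrt{2\pi}\approx0.1890$.

**Theorem 5.1.** *Every edge-weighted instance has a policy with*
$$
\mathbb E[\mathrm{ALG}]\ge\big(\min_v\beta_{b_v}\big)\,\mathbb E[\mathrm{OPT}].
$$
*Moreover, $\limsup_{b\to\infty}\sqrt b\,(1-\beta_b)\le\kappa$.*

### 5.1 The Policy and Its Guarantee

For $0\le k<b$, let $\lambda_k(t)$ be the mean of $q(U)$ for $U$ uniform on $[u_k(t),u_{k+1}(t)]$. The next lemma is proved in Appendix C.1.

**Lemma 5.2.** *System (4) has a solution on $[0,1]$ with $0<u_1\le\dots\le u_b\le1$, and the rates $\lambda_k$ are bounded. A birth process $K$ with these rates, started at $0$ and absorbed at $b$, satisfies $\mathbb P(K(t)<k)=u_k(t)$.*

Each vertex keeps a counter $K_v\in\{0,\dots,b_v\}$, initially zero. It uses the functions $q$, $u_k$ and $\lambda_k$ for its own capacity. A *sample* is now given by $\hat\xi_v=q(U_v)$, where the $U_v$ are drawn independently and uniformly from $[u_{K_v}(t),u_{K_v+1}(t)]$. Again, $Y_v=\mathbb E[\zeta_v(\hat\xi)]$ is a function of the current time and state.

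- When type $j$ arrives, draw a fresh sample and propose the request to $v$ with probability $f_{jv}(\hat\xi)/p_j$.
- If $v$ receives the proposal and $K_v<b_v$, accept it and increment $K_v$.
- While $K_v<b_v$, also increment $K_v$ without a request, at rate $\lambda_{K_v}(t)-Y_v$.

The last rate is nonnegative because $\zeta_v(\hat\xi)\le\hat\xi_v$. The policy respects all capacities.

*Proof of the first assertion of Theorem 5.1.* The counters jump one at a time, and the total rate of each depends only on time and its own value. They are therefore independent birth processes. By Lemma 5.2, at every fixed time the $U_v$ are independent and uniform on $[0,1]$. Hence $\hat\xi$ has the law in Proposition 3.1.

Almost surely, $K_v<b_v$ exactly when $U_v<u_{b_v}(t)$. The expected reward rate at $v$ is thus
$$
\mathbb E\big[R_v(\hat\xi)\,\mathbf 1\{U_v<u_{b_v}(t)\}\big].
$$
Condition on the other coordinates. By Lemma 3.2, both factors are nonincreasing in $U_v$, so they are nonnegatively correlated. The rate is therefore at least $u_{b_v}(t)\,\mathbb E[R_v(\xi)]$. Integrate over time, sum over $v$, and apply Proposition 3.1. ∎

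### 5.2 Large Capacities

*Proof sketch of the second assertion (full proof in Appendix C.2).* The partial sums of (4) satisfy a monotone system. We bound them by a Gaussian profile of width $s(t)\sqrt b$, where $s'=1/(2s)-1$. The first term reflects arrival noise, and the second reflects the steering of requests. Starting from width zero gives $s(1)=\sigma$, and hence a loss of at most $(\sigma\varphi(0)+o(1))\sqrt b$ units. ∎

## 6 Upper Bounds

Both constructions are unweighted, so they bound $\rho^V_b$ and $\rho^E_b$.

**Proposition 6.1.** *There is a constant $\delta>0$ such that $\rho^V_b\le1-\delta/\sqrt b$ for all large $b$.*

*Proof sketch (full proof in Appendix D.1).* Two vertices share about $2\sqrt b$ flexible requests. Half of these arrive before the policy learns which vertex needs them. ∎

Together with Theorem 5.1, this shows that both optimal losses are $\Theta(1/\sqrt b)$. The next construction adapts the random-neighborhood instances of Manshadi et al. [2012].

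**Proposition 6.2.** *Let $c=1.79$ and $h(t)=\min\{1,\sqrt{2/c}\,\tanh(\sqrt{2c}\,t)\}$. Let $y$ solve*
$$
y'=2-c\big((y-h)^+\big)^2,\qquad y(0)=0.
$$
*Then $\rho^V_2\le y(1)/2$.*

The proof is in Appendix D.2. Numerical integration gives $y(1)/2\approx0.878$.

## 7 Conclusion and Future Work

With vertex weights, every capacity above one allows a strictly better ratio than capacity one. For large capacities, the optimal loss has order $1/\sqrt b$, and its constant is less than half the classical one, even with edge weights.

Our upper and lower bounds do not match. The value of $\rho^V_2$ and the leading constants as $b\to\infty$ remain open. It would also be useful to obtain these guarantees from samples of the arrival distribution.

## References

- S. Alaei, M. Hajiaghayi, V. Liaghat. Online prophet-inequality matching with applications to ad allocation. EC, 2012.
- G. Barles, P. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. *Asymptotic Analysis*, 1991.
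- B. Brubach, K. Sankararaman, A. Srinivasan, P. Xu. Online stochastic matching: new algorithms and bounds. *Algorithmica*, 2020.
- J. Cain, P. Sanders, N. Wormald. The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation. SODA, 2007.
- F. Chierichetti, M. Giacchini, A. Panconesi, A. Vattani. A new impossibility result for online bipartite matching problems. ICALP, 2025.
- N. Devanur, B. Sivan, Y. Azar. Asymptotically optimal algorithm for stochastic AdWords. EC, 2012.
- P. Duetting, M. Feldman, M. Molina. Optimal online stochastic matching. arXiv:2610.19866, 2026.
- S. Ethier, T. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.
- J. Feldman, A. Mehta, V. Mirrokni, S. Muthukrishnan. Online stochastic matching: beating $1-1/e$. FOCS, 2009.
- D. Fernholz, V. Ramachandran. The $k$-orientability thresholds for $G_{n,p}$. SODA, 2007.
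- F. Granot, A. Veinott. Substitutes, complements and ripples in network flows. *Mathematics of Operations Research*, 1985.
- Z. Huang, X. Shu. Online stochastic matching, Poisson arrivals, and the natural linear program. STOC, 2021.
- Z. Huang, X. Shu, S. Yan. The power of multiple choices in online stochastic matching. STOC, 2022.
- P. Jaillet, X. Lu. Online stochastic matching: new algorithms with better bounds. *Mathematics of Operations Research*, 2014.
- J. Jiang, W. Ma, J. Zhang. Tightness without counterexamples: a new approach and new results for prophet inequalities. EC, 2023.
- T. Kesselheim, M. Molinaro, K. Patton, S. Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.
- V. Manshadi, S. Oveis Gharan, A. Saberi. Online stochastic matching: online actions based on offline statistics. *Mathematics of Operations Research*, 2012.
- Z. G. Tang, J. Wu, H. Wu. (Fractional) online stochastic matching via fine-grained offline statistics. STOC, 2022.
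- A. Vera, S. Banerjee. The Bayesian prophet: a low-regret framework for online decision making. *Management Science*, 2021.
- Y. Xu. Random matching between distinct distributions in two dimensions. arXiv:2610.40509, 2026.
- Q. Yan. Mechanism design via correlation gap. SODA, 2011.

## A Missing Proofs of Section 3

### A.1 Proof of Proposition 3.1

We use the following case of the identity in Section 2 of Xu [2026].

> Let $X_1,\dots,X_n$ be i.i.d. with a finitely supported law $\mu$, and let $c_1,\dots,c_n$ be real cost functions on its support. For a probability vector $d$, let $\mathsf T(\mu,d)$ be the minimum of $\mathbb E[c_I(X)]$ over couplings of $X\sim\mu$ and $I\sim d$. If $D$ is uniform on the simplex of probability vectors in $\mathbb R^n$, then
> $$\mathbb E\min_{\pi\in S_n}\sum_ic_{\pi(i)}(X_i)=n\,\mathbb E\,\mathsf T(\mu,D).$$

Take $n$ larger than both $\sum_jp_j$ and $\sum_vb_v$. Let $\mu$ put mass $p_j/n$ on type $j$, and the remaining mass on a null type. The targets are $b_v$ copies of each $v$, together with enough dummy targets to make $n$. Sending $j$ to a copy of $v$ costs $-w_{jv}$. All other costs are zero.

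Since weights are nonnegative, a partial assignment or flow can be completed without losing weight. The identity therefore says that the expected optimum of the sample equals $\mathbb E\,\mathcal F(\xi^{(n)})$, where $\xi_v^{(n)}$ is the sum of $nD_i$ over the copies of $v$.

As $n\to\infty$, the type counts converge in law to independent Poisson variables of means $p_j$. Writing $D$ as a vector of independent exponentials divided by their sum shows that $\xi^{(n)}$ converges in law to $\xi$. Both objective functions are bounded and continuous, so their expectations converge. ∎

### A.2 Proof of Lemma 3.2

Order flows first by weight and then lexicographically. This is a total order, compatible with addition and positive scaling, and $f(\xi)$ is its unique feasible maximum.

Let $\xi'$ be obtained by increasing $\xi_v$, and write $f=f(\xi)$ and $f'=f(\xi')$. Add a source before the types, a sink after the vertices, and a return arc. Decompose the circulation $f'-f$ into simple cycles that agree with it in sign on every arc.

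Suppose that one cycle does not increase the flow on the arc from $v$ to the sink. Adding it to $f$ is feasible for $\xi$, and subtracting it from $f'$ is feasible for $\xi'$. One of these operations is a strict improvement, a contradiction.

Every cycle therefore increases the flow on that arc. It consequently increases one edge at $v$ and changes no other edge at $v$. Hence $f'_{jv}\ge f_{jv}$ for every $j$, which proves that $R_v$ is monotone. The cycles carry at most $\xi'_v-\xi_v$ in total, which proves the Lipschitz property.

Finally, let $z_v$ be the intake of $v$ when $\xi_v=\infty$. If $\xi_v\ge z_v$, that optimum remains feasible, and $\zeta_v=z_v$. If $\xi_v<z_v$, the capacity constraint is tight, since otherwise a small step toward that optimum would improve $f(\xi)$. ∎

### A.3 Transfer to I.I.D. Arrivals

Let $O_k$ be the expected optimum for $k$ i.i.d. requests. It is nondecreasing in $k$. Keeping a random subset of an optimal assignment shows that $O_k/k$ is nonincreasing.

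Given $n$ requests, attach to them the successive times of a Poisson process of rate $n-n^{2/3}$. Let $N$ be its number of points in $[0,1]$. Run a Poisson policy of ratio $\rho$ until time $1$, or until the requests run out. Its expected reward is at least
$$
\rho\,\mathbb E[O_N]-\mathbb E[O_N\mathbf 1\{N>n\}]\ \ge\ \Big(\rho\,\mathbb E\min(1,N/n)-\mathbb E\big[(N/n)\mathbf 1\{N>n\}\big]\Big)O_n.
$$
The coefficient is $\rho-o(1)$, uniformly over instances. ∎

## B Missing Proofs of Section 4

We construct the reference process started at $(\ell,r)$ from a unit-rate Poisson process $\Pi$, as in Section 4.1. Let $\Gamma$ be the $r$-th point of $\Pi$. The final load is $\ell+\Gamma$, and $x(t)=\ell(t)+r(t)$ is its conditional expectation. The process freezes at time
$$
\theta=\int_0^\Gamma\frac{du}{\ell+u+r-\Pi(u)}. \tag{5}
$$

### B.1 Proof of Proposition 4.2

Equation (1) gives $\alpha_1=1-e^{1-e}$. For $b=2$, the probability of no jump by time $1$ is $e^{2-2e}$. Substituting $y=e^s$ for a first jump at time $s$, the probability of exactly one jump is
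$$
\int_1^e2e^{-2(y-1)}e^{-(2y-1)(e/y-1)}\,dy=2e^{1-2e}\int_1^ee^{e/y}\,dy.
$$
This gives the formula for $\alpha_2$. The last integral equals $e\,(e-e^{e-1}+\mathrm{Ei}(e)-\mathrm{Ei}(1))\approx9.405$.

For general $b$, start at $(0,b)$, and let $k(t)$ count the jumps. Then $M=k-\ell$ is a martingale with predictable quadratic variation $\ell$, and $x=b-M$. Put $S=\min(\theta,1)$. Since $\ell(S)=\int_0^S(b-M)\,dt$, integration by parts gives
$$
Z:=\int_0^St\,dM(t)=S\,M(S)-bS+\ell(S).
$$
If $\theta>1$, then $Z=k(1)-b$. If $\theta\le1$, then $k(1)=b$ and $Z=(1-\theta)\ell(\theta)\ge0$. In both cases $b-k(1)=(-Z)^+$.

We have $\mathbb EZ=0$. Since $x\ge0$ and $\mathbb E\,x(t)=b$,
$$
\mathbb EZ^2=\int_0^1t^2\,\mathbb E[x(t)\mathbf 1\{t<\theta\}]\,dt\le\frac b3.
$$
Hence $b(1-\alpha_b)=\frac12\mathbb E|Z|\le\sqrt{b/12}$.

The bound $b!\le e\sqrt b\,(b/e)^b$ gives $e^{-b}b^b/b!\ge1/(e\sqrt b)>1/\sqrt{12b}$. Finally, $\alpha_2>\alpha_1$, and $\alpha_b\ge5/6>\alpha_1$ for $b\ge3$. ∎

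### B.2 Proof of Lemma 4.3

By (1) and induction on $r$, the function $W$ is smooth in $(T,\ell)$. Its backward equation is
$$
\partial_TW=x\big(1+\partial_\ell W+W(T,\ell,r-1)-W(T,\ell,r)\big).
$$
Substituting $W(T,\ell,r)=xA(T,\ell,r)$ and $W(T,\ell,r-1)=(x-1)A(T,\ell,r-1)$ gives the identity.

Jumps occur at rate $x(t)$, the conditional expectation of $\ell+\Gamma$. Therefore
$$
A(T,\ell,r)=\frac{1}{\ell+r}\,\mathbb E\int_0^Tx(t)\mathbf 1\{t<\theta\}\,dt=\frac{\mathbb E[(\ell+\Gamma)\min(T,\theta)]}{\ell+r}.
$$
As $\mathbb E\Gamma=r$, this is $1$-Lipschitz in $T$.

Given $\Gamma=g$, the first $r-1$ points of $\Pi$ are $g$ times a set of $r-1$ independent uniform variables. Let $B(s)$ count those uniforms that exceed $s$. Then (5) becomes
$$
\theta=\int_0^1\frac{g\,ds}{\ell+gs+1+B(s)},
$$
which increases in $g$ and decreases in $\ell$. Thus $\psi_\ell(g)=\mathbb E[\min(T,\theta)\mid\Gamma=g]$ is nondecreasing in $g$ and nonincreasing in $\ell$. In particular, $\mathrm{Cov}(\Gamma,\psi_\ell(\Gamma))\ge0$. For $\ell'>\ell$,
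$$
\begin{aligned}
A(T,\ell',r)&\le\frac{\mathbb E[(\ell'+\Gamma)\psi_\ell(\Gamma)]}{\ell'+r}
=\mathbb E\psi_\ell(\Gamma)+\frac{\mathrm{Cov}(\Gamma,\psi_\ell(\Gamma))}{\ell'+r}\\
&\le\mathbb E\psi_\ell(\Gamma)+\frac{\mathrm{Cov}(\Gamma,\psi_\ell(\Gamma))}{\ell+r}=A(T,\ell,r).
\end{aligned}
$$
This proves $\partial_\ell A\le0$. ∎

## C Missing Proofs of Section 5

### C.1 Proof of Lemma 5.2

Extend $H$ by a constant beyond $1$. It is nondecreasing and locally Lipschitz on $(0,\infty)$. Since $\mathbb Ee^{\Gamma_b/2}=2^b$, we have $q(u)\le2b+2\ln(1/u)$. Memorylessness gives $\mathbb E[\Gamma_b\mid\Gamma_b>a]\le a+b$. Hence
$$
H(u)\le u\big(3b+2\ln(1/u)\big)\qquad(0<u\le1).
$$
Grönwall's inequality, applied to $\ln(1/u_1)$, shows that $u_1$ stays bounded away from zero on $[0,1]$. It is also nonincreasing.

Suppose that $u_k$ is positive and nonincreasing, with $k<b$. It is then a subsolution of the equation for $u_{k+1}$. Thus $u_{k+1}\ge u_k$, and (4) shows that $u_{k+1}$ is nonincreasing. Induction gives existence and the ordering. Also $\lambda_k\le\lambda_0=H(u_1)/u_1$, which is bounded.

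Set $\pi_k=u_{k+1}-u_k$. For $k<b$, we have $\lambda_k\pi_k=H(u_{k+1})-H(u_k)$. So (4) reads
$$
\pi_k'=\lambda_{k-1}\pi_{k-1}-\lambda_k\pi_k\qquad(0\le k\le b),
$$
where the first term is absent for $k=0$ and the second for $k=b$. These are the forward equations of the birth process, with $\pi_0(0)=1$. ∎

### C.2 Proof of the Second Assertion of Theorem 5.1

We compare (4) with a smooth supersolution, as is customary for monotone schemes [Barles and Souganidis, 1991].

Let $I(u)=\varphi(\Phi^{-1}(u))$, which is continuous on $[0,1]$ and vanishes at both ends. The variables $(\Gamma_b-b)/\sqrt b$ have unit variance and converge in law to a standard normal. Their quantile functions therefore converge in $L^1$, and
$$
H(u)=bu+\sqrt b\,I(u)+o(\sqrt b)\quad\text{uniformly on }[0,1]. \tag{6}
$$

Let $L_k=u_1+\dots+u_k$ and $L_0=0$. Then $L_k(0)=k$ and $L_k'=-H(L_k-L_{k-1})$.

Fix $\varepsilon\in(0,1/2)$. Let $s$ solve $s'=1/(2s)-1$ with $s(0)=\varepsilon$, so that $\varepsilon\le s<1/2$. Put $\Psi(z)=z\Phi(z)+\varphi(z)$, and define
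$$
z_k=\frac{k-bt}{s\sqrt b},\qquad \bar L_k=s\sqrt b\,\Psi(z_k)+\varepsilon t\sqrt b.
$$
Since $\Psi(z)>z^+$, we have $\bar L_0>0$ and $\bar L_k(0)>k$.

The difference $\bar u_k=\bar L_k-\bar L_{k-1}$ is the average of $\Phi$ over $[z_{k-1},z_k]$. Uniformly in $k$ and $t$,
$$
\bar u_k=\Phi(z_k)-\frac{\varphi(z_k)}{2s\sqrt b}+O_\varepsilon(1/b),\qquad
\bar L_k'=-b\Phi(z_k)+\sqrt b\,s'\varphi(z_k)+\varepsilon\sqrt b.
$$
By (6) and the uniform continuity of $I$,
$$
\bar L_k'+H(\bar u_k)=\sqrt b\,\varphi(z_k)\Big(s'-\frac1{2s}+1\Big)+\varepsilon\sqrt b+o(\sqrt b).
$$
The first term vanishes, so this is positive for large $b$.

We now show that $\bar L_k>L_k$ by induction on $k$. At a first time of equality, the induction hypothesis would give $\bar u_k\le u_k$. Then $\bar L_k'>-H(\bar u_k)\ge-H(u_k)=L_k'$, which is impossible at a first contact from above. Hence
$$
L_b(1)\le\big(s(1)\varphi(0)+\varepsilon\big)\sqrt b.
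$$
The function $-s-\frac12\ln(1-2s)$ increases at unit speed along $s(t)$. Thus $s(1)\to\sigma$ as $\varepsilon\to0$, and $L_b(1)\le(\kappa+o(1))\sqrt b$.

Finally, $L_b(1)=b-\int_0^1H(u_b)\,dt$. By (6),
$$
b(1-\beta_b)=L_b(1)+\sqrt b\int_0^1I(u_b)\,dt+o(\sqrt b).
$$
Since $I$ is bounded, this first shows that $\beta_b\to1$, so $u_b\to1$ in $L^1[0,1]$. The integral therefore tends to $I(1)=0$, which proves the assertion. ∎

## D Missing Proofs of Section 6

### D.1 Proof of Proposition 6.1

Take two vertices of capacity $b$. Each has a dedicated type of rate $b-\sqrt b$. A flexible type, adjacent to both, has rate $2\sqrt b$. Put $\mu=(b-\sqrt b)/2$ and $\eta=1/100$. Call two numbers *close* if they differ by at most $\eta\sqrt b$.

Fix any policy. Let $i$ be a vertex that has received at most half of the flexible requests by time $1/2$. Consider the following event.

- In each half of the horizon, the flexible count is close to $\sqrt b$.
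- In the first half, both dedicated counts are close to $\mu$.
- In the second half, the dedicated count of $i$ is close to $\mu-\sqrt b$, and the other is close to $\mu+\sqrt b$.

The second half is independent of the first half and of $i$. By the central limit theorem, the event has probability at least some $\delta_0>0$ for all large $b$.

On this event, $i$ receives at most
$$
b-2\sqrt b+2\eta\sqrt b+\tfrac32(1+\eta)\sqrt b=b-\big(\tfrac12-\tfrac72\eta\big)\sqrt b
$$
requests, and the other vertex receives at most $b$. Offering every flexible request to $i$ shows that $\mathrm{OPT}\ge2b-6\eta\sqrt b$. Thus $\mathrm{OPT}-\mathrm{ALG}\ge0.4\sqrt b$ on the event. Since $\mathrm{ALG}\le\mathrm{OPT}\le2b$ always holds, we may take $\delta=\delta_0/5$. ∎

### D.2 Proof of Proposition 6.2

Take $m$ vertices of capacity two. For every ordered pair $(u,v)$, include a type adjacent to $u$ and $v$, of rate $c/m$. Add a type adjacent to every vertex, of rate $(2-c)m$.

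A random graph with $m$ vertices and $(c+o(1))m$ edges can be oriented with all in-degrees at most two, with probability tending to one, whenever $c<1.794$ [Cain et al., 2007; Fernholz and Ramachandran, 2007]. Our pair requests contain $O(1)$ loops and repeated pairs in expectation. Hence all but $o(m)$ of them can be assigned. The fully flexible requests fill all but $o(m)$ of the remaining slots, so $\mathbb E[\mathrm{OPT}]=(2-o(1))m$.

Fix any online policy. Let $s_k(t)$ be the expected fraction of vertices with at least $k$ assigned requests. A pair of nonempty vertices cannot create a new nonempty vertex, and a pair of full vertices cannot be served. By Jensen's inequality, for almost every $t$,
$$
s_1'\le2-cs_1^2,\qquad (s_1+s_2)'\le2-cs_2^2.
$$
The first inequality and $s_1\le1$ give $s_1\le h$. With $g=s_1+s_2$, the second then gives $g'\le2-c((g-h)^+)^2$. Scalar comparison yields $g\le y$. Therefore $\mathbb E[\mathrm{ALG}]\le m\,y(1)$, and letting $m\to\infty$ completes the proof. ∎
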